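\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\per}{per}

\title{A short proof of the maximum hull area of a polyhex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polyhex is an edge-connected set of cells in the tiling of the plane by regular hexagons of area
one. Gaur showed that the largest convex hull of a polyhex with $n$ cells has area
$\frac16\lceil n^2+14n/3\rceil$, which settled a conjecture of Kurz. We give a shorter proof. When
length is moved between two parallel edges of a spanning tree, the area of the hull is a convex
function of the amount moved. Parallel edges can therefore be merged without losing area. This
leaves only four cells, and for these the bound follows from the triangle inequality.
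\end{abstract}

\maketitle

\section{Introduction}

Imagine that a patch of hexagonal tiles is held together by telescopic rods that join the centres
of neighbouring tiles and form a tree. Choose two parallel rods, and lengthen one while you shorten
the other at the same rate, until one of them disappears. This can be done in two ways, and for at
least one of them the final convex hull is no smaller in area than the original one. The rods come
in only three directions, so the operation can be repeated until at most three rods and four tiles
are left. In this paper we use this observation to find the largest convex hull of a patch of $n$
tiles.

Bezdek, Bra\ss{} and Harborth~\cite{BBH} solved the corresponding problem for squares, and
Kurz~\cite{Kurz} solved it for cubes of any dimension. For a polyhex, that is, an edge-connected
set of $n$ cells in the tiling by regular hexagons of area one, Kurz conjectured the upper bound
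$\frac16\lfloor n^2+\frac{14}{3}n+1\rfloor$~\cite[Conjecture~2]{Kurz}.
Steffanov\'a~\cite{Steffanova} treated triangles and left hexagons open. The conjecture was proved
by Gaur~\cite{Gaur} in the following exact form.

\begin{theorem}[Gaur]\label{thm:main}
For every $n\ge1$, the maximum area of the convex hull over all polyhexes with $n$ cells is
\[
M(n)=\frac16\left\lceil n^2+\frac{14}{3}n\right\rceil .
\]
\end{theorem}

The proof in~\cite{Gaur}, which is also sketched in~\cite[Section~II.7]{Kurz26}, needs two separate
estimates for an arbitrary spanning tree. The area of the hull of the centres is bounded by a lemma
on inserting a point and an induction along the tree. A sum of three widths is bounded by studying
how three extremal paths in the tree overlap and how they are oriented. We replace both arguments
by the merging step above, after which only four points have to be considered.

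We keep from~\cite{Gaur} the spanning tree, the description of the hull as a Minkowski sum, the
form of the bound in Lemma~\ref{lem:four} and the extremal example. The convexity behind the merging
step is due to Rogers and Shephard~\cite{RS}, who extended a result of F\'ary and R\'edei~\cite{FR}.
Moving a configuration to the end of such a convex family is a standard method in convex geometry.
Our contribution is to apply it to the edge lengths of the tree. We know of no earlier proof of
Theorem~\ref{thm:main} along these lines, although we have seen Part~II of~\cite{Kurz26} only in
excerpts. The uniqueness of the extremal polyhex is a separate theorem of~\cite{Gaur}, and we do not
reprove it.

Section~\ref{sec:setup} recalls the classical formula for the area of a Minkowski sum.
Section~\ref{sec:tree} reduces the problem to trees with three edges and treats these trees.
Section~\ref{sec:proof} optimises the three lengths and shows that the bound is attained. All four
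lemmas are proved here, including the two classical ones.

\section{Coordinates and the perimeter formula}\label{sec:setup}

Let $H$ be the cell centred at the origin. Its neighbours have centres $\pm u_1$, $\pm u_2$ and
$\pm u_3$, where $u_1+u_2+u_3=0$. The cells have area one, so we can number these vectors so that
\[
\det(u_1,u_2)=\det(u_2,u_3)=\det(u_3,u_1)=1.
\]
The corners of $H$ are the six points $\frac13(u_i-u_j)$ with $i\ne j$. For a nonempty finite set
$X$ in the plane put
\[
A(X)=\area\bigl(\conv(X+H)\bigr)=\area\bigl(\conv(X)+H\bigr).
\]
We identify a polyhex with the set $S$ of its centres, so its hull has area $A(S)$.

Since $H=-H$, the formula $\|v\|=3\max_{h\in H}\det(h,v)$ defines a norm. If
$v=\alpha u_1+\beta u_2+\gamma u_3$, then $\det(v,u_2-u_3)=2\alpha-\beta-\gamma$, and similarly
after a cyclic shift. Hence
\begin{equation}\label{eq:norm}
\begin{aligned}
\|v\|&=\max\bigl(|2\alpha-\beta-\gamma|,\ |2\beta-\gamma-\alpha|,\ |2\gamma-\alpha-\beta|\bigr)\\
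&\le|\alpha|+|\beta|+|\gamma|+\max(|\alpha|,|\beta|,|\gamma|).
\end{aligned}
\end{equation}
Let $\per(P)$ be the perimeter of a convex polygon $P$ in this norm. A segment counts as a polygon
with two sides, and a point as a polygon with none. The next lemma is Minkowski's formula for mixed
areas~\cite[Section~5.1]{Schneider}. We prove it by the usual dissection, which is drawn for a
polyhex in~\cite[Section~II.7]{Kurz26}.

\begin{lemma}\label{lem:sum}
Every convex polygon $P$ satisfies $\area(P+H)=\area(P)+\frac13\per(P)+1$.
\end{lemma}

\begin{proof}
This is clear for a point. Otherwise go around $P$ counterclockwise. For each side $[x,x+v]$ choose
a corner $h$ of $H$ that is farthest in the direction of the outer normal, which means that it
maximises $\det(h,v)$. Attach to this side the parallelogram $[x,x+v]+[0,h]$, whose area is
$\frac13\|v\|$. After $P$ and the parallelograms are removed from $P+H$, one piece remains at each
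vertex of $P$. It is a translate of the sector of $H$ between the corners chosen for the two
adjacent sides. The outer normal makes one full turn, so these sectors make up one copy of $H$.
\end{proof}

\section{Reduction to three edges}\label{sec:tree}

\begin{lemma}[Rogers and Shephard]\label{lem:convex}
Let $x_1,\dots,x_N$ be points in the plane, let $u\ne0$ be a vector and let
$\lambda_1,\dots,\lambda_N$ be real numbers. Then the area of
$K_t=\conv\{x_j+t\lambda_ju:1\le j\le N\}$ is a convex function of $t$.
\end{lemma}

\begin{proof}
We may assume $u=(0,1)$. Write $x_j=(\xi_j,\eta_j)$. The points of $K_t$ with first coordinate $\xi$
have the heights $\sum_j\mu_j(\eta_j+t\lambda_j)$, where $\mu_j\ge0$, $\sum_j\mu_j=1$ and
$\sum_j\mu_j\xi_j=\xi$. These conditions on $\mu$ do not involve $t$. So the top of this vertical
section is a maximum of affine functions of $t$, and its bottom is a minimum of such functions. Its
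length is therefore convex in $t$. Now integrate over $\xi\in[\min_j\xi_j,\max_j\xi_j]$.
\end{proof}

By a \emph{lattice tree} we mean a finite tree whose vertices are placed in the plane so that each
edge vector has the form $\pm ku_i$ with an integer $k\ge0$. We call $k$ the \emph{length} of the
edge. Vertices may coincide, and edges may cross or overlap. We write $A(T)$ for the value of $A$
on the set of vertex positions of a lattice tree $T$. The tree is \emph{reduced} if it has exactly
three edges, and their vectors are multiples of $u_1$, $u_2$ and $u_3$ respectively.

\begin{lemma}\label{lem:merge}
For every polyhex $S$ with $n$ cells there is a reduced tree $T$ of total length $n-1$ with
$A(S)\le A(T)$.
\end{lemma}

\begin{proof}
Start with a spanning tree of the adjacency graph of $S$. This is a lattice tree with $n-1$ edges
of length one.

Suppose that the current tree has two edges parallel to $u_i$, with lengths $k,l>0$. For
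$-k\le t\le l$ give them the lengths $k+t$ and $l-t$. Keep their directions, all other edge vectors
and the position of one root vertex. Each vertex is the root plus the sum of the edge vectors on the
path to it, so it moves by $t$ times a fixed multiple of $u_i$. The corners of the hexagon centred
at that vertex move in the same way. By Lemma~\ref{lem:convex}, applied to all these corners, $A$ is
a convex function of $t$. Hence its value at $t=-k$ or at $t=l$ is at least its value at $t=0$.

At that endpoint one of the two edges has length $k+l$. The other has length zero, and contracting
it does not change $A$. We obtain a lattice tree with fewer edges and the same total length. Repeat
this until no two edges are parallel. Finally, attach a leaf by an edge of length zero for each
missing direction.
\end{proof}

\begin{lemma}\label{lem:four}
Let $T$ be a reduced tree with edge lengths $a$, $b$ and $c$. Put $s=a+b+c$ and $m=\max(a,b,c)$.
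Then
\[
A(T)\le\frac{ab+bc+ca}{2}+\frac{3s+m}{3}+1.
\]
\end{lemma}

\begin{proof}
Let $P$ be the hull of the four vertices. We use two facts that hold for any four points.
\begin{enumerate}
\item[(i)] The four triangles that they span have total area $2\area(P)$.
\item[(ii)] The norms of the steps of any closed tour through them add up to at least $\per(P)$.
\end{enumerate}
To see this, suppose first that one point lies in the hull of the others. Then $P$ is one of the
triangles, and the other three subdivide it. Skipping that point gives a tour that is no longer and
has total norm $\per(P)$. In the remaining case $P$ is a quadrilateral, and each diagonal cuts it
into two of the triangles. A tour other than the boundary uses the diagonals in place of two
opposite sides, and this is no shorter by the triangle inequality at the crossing point.

The tree is a path or a star, as in Figure~\ref{fig:trees}. We list its vertices as
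$0,p,p+q,p+q+r$ or as $0,p,q,r$, and we take the tour in the listed order. The claim is symmetric in
$a,b,c$, so we may suppose that the edges $p,q,r$ have lengths $a,b,c$, and for the star we may also
suppose that $b=m$. We have $|\det(p,q)|=ab$, $|\det(q,r)|=bc$ and $|\det(p,r)|=ca$. For the path,
(i), (ii) and~\eqref{eq:norm} give
\begin{align*}
4\area(P)&=ab+bc+|\det(p,q+r)|+|\det(p+q,r)|\le2(ab+bc+ca),\\
\per(P)&\le\|p\|+\|q\|+\|r\|+\|p+q+r\|\le2a+2b+2c+(s+m).
\end{align*}
For the star they give
\begin{align*}
4\area(P)&=ab+bc+ca+|\det(q-p,r-p)|\le2(ab+bc+ca),\\
\per(P)&\le\|p\|+\|q-p\|+\|r-q\|+\|r\|\le2a+(a+2b)+(2b+c)+2c.
\end{align*}
Both bounds for the perimeter equal $3s+m$, and Lemma~\ref{lem:sum} completes the proof.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[thick] (0,0) -- (0.75,1.299) -- (2.25,1.299) -- (3,0);
\draw[dashed] (3,0) -- (0,0);
\fill (0,0) circle (1.6pt) node[below] {$0$};
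\fill (0.75,1.299) circle (1.6pt) node[above] {$p$};
\fill (2.25,1.299) circle (1.6pt) node[above] {$p+q$};
\fill (3,0) circle (1.6pt) node[below] {$p+q+r$};
\begin{scope}[xshift=7cm]
\draw[thick] (-1.2,0) -- (0,0) -- (0.6,1.039);
\draw[thick] (0,0) -- (-0.8,1.386);
\draw[dashed] (-1.2,0) -- (-0.8,1.386) -- (0.6,1.039);
\fill (0,0) circle (1.6pt) node[below] {$0$};
\fill (-1.2,0) circle (1.6pt) node[below] {$p$};
\fill (-0.8,1.386) circle (1.6pt) node[above] {$q$};
\fill (0.6,1.039) circle (1.6pt) node[above] {$r$};
\end{scope}
\end{tikzpicture}
\caption{A reduced tree is a path or a star. The dashed lines are the steps of the tour that are
not edges of the tree.}
\label{fig:trees}
\end{figure}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection*{Upper bound}
Let $S$ be a polyhex with $n$ cells. Lemmas~\ref{lem:merge} and~\ref{lem:four} give integers
$a,b,c\ge0$ with sum $n-1$ such that $6A(S)$ is at most
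\[
L(a,b,c)=3(ab+bc+ca)+2\max(a,b,c)+6n.
\]
If one of the three numbers exceeds another by at least two, move one unit from the larger to the
smaller. Then $ab+bc+ca$ grows by at least one and the maximum drops by at most one, so $L$ grows.
Hence $L$ is largest when the numbers differ by at most one. Up to order, this leaves the following
triples, where $k\ge0$.
\[
\begin{array}{cccc}
\toprule
n & (a,b,c) & L(a,b,c) & n^2+\frac{14}{3}n\\
\midrule
3k+1 & (k,k,k) & 9k^2+20k+6 & 9k^2+20k+\frac{17}{3}\\[3pt]
3k+2 & (k,k+1,k) & 9k^2+26k+14 & 9k^2+26k+\frac{40}{3}\\[3pt]
3k+3 & (k+1,k+1,k) & 9k^2+32k+23 & 9k^2+32k+23\\
\bottomrule
\end{array}
\]
In every row $L(a,b,c)=\lceil n^2+\frac{14}{3}n\rceil$, which proves the upper bound.

\subsection*{Construction}
We use the example from~\cite[Section~4]{Gaur}, which Gaur believes to be the shape called the
washtub in~\cite{Steffanova}. Take $(a,b,c)$ from the table, so that $b=m$. Walk from the origin by
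$a$ steps $u_1$, then $b$ steps $-u_2$ and then $c$ steps $u_3$. Every step has a positive inner
product with $-u_2$, so the walk visits $n$ different cells. They form a polyhex $S$ with the same
hull of centres $P$ as the reduced path with $p=au_1$, $q=-bu_2$ and $r=cu_3$.

The determinants $\det(p,q)=-ab$, $\det(q,r)=-bc$ and $\det(p,r)=-ca$ are all nonpositive. Hence
the estimate for $\area(P)$ in Lemma~\ref{lem:four} is an equality. For the same reason the tour
$0,p,p+q,p+q+r$ turns the same way at every vertex, so it is the boundary of $P$. (For $n\le3$ the
tour has at most three distinct points, and this is immediate.) By~\eqref{eq:norm} its steps have
norms $2a$, $2b$, $2c$ and $a+2b+c$, so $\per(P)=3s+m$. Lemma~\ref{lem:sum} now gives
$6A(S)=L(a,b,c)=\lceil n^2+\frac{14}{3}n\rceil$. \qed

\begin{thebibliography}{9}

\bibitem{BBH}
K.~Bezdek, P.~Bra\ss{} and H.~Harborth,
\emph{Maximum convex hulls of connected systems of segments and of polyominoes},
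Beitr\"age Algebra Geom. \textbf{35} (1994), 37--43.

\bibitem{FR}
I.~F\'ary and L.~R\'edei,
\emph{Der zentralsymmetrische Kern und die zentralsymmetrische H\"ulle von konvexen K\"orpern},
Math. Ann. \textbf{122} (1950), 205--220.

\bibitem{Gaur}
P.~Gaur,
\emph{The maximum area of the convex hull of a polyhex},
arXiv:2609.30310, version dated 23 November 2026.

\bibitem{Kurz}
S.~Kurz,
\emph{Convex hulls of polyominoes},
Beitr\"age Algebra Geom. \textbf{49} (2008), 125--136.

\bibitem{Kurz26}
S.~Kurz,
\emph{Polyominoes with maximum convex hull: a diploma thesis and beyond},
arXiv:2612.18485, 2026.

\bibitem{RS}
C.~A.~Rogers and G.~C.~Shephard,
\emph{Some extremal problems for convex bodies},
Mathematika \textbf{5} (1958), 93--102.

\bibitem{Schneider}
R.~Schneider,
\emph{Convex Bodies: The Brunn--Minkowski Theory},
second edition, Cambridge University Press, 2014.

\bibitem{Steffanova}
V.~Steffanov\'a,
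\emph{Extremal Polyominoes},
Master's thesis, Charles University, Prague, 2015.

\end{thebibliography}

\end{document}
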